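\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}{\par\medskip\noindent{\it Proof}.}{\hfill$\Box$\par\medskip}

\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\tm}{t_{\mathrm{mix}}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}

\title{The product condition and the cutoff phenomenon for invariant diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Salez, Peres' product condition forces a total variation cutoff for Brownian motions on compact manifolds with non-negative Ricci curvature. We show that invariance under a Lie group cannot replace this curvature assumption, and we give a subelliptic condition that can. We obtain:
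\begin{itemize}
\item Left-invariant Riemannian metrics on $\SO(n)$ that satisfy the product condition and have no pre-cutoff, together with their limit profile;
\item Laplacians and sub-Laplacians on nilmanifolds of step two that satisfy the product condition and have no cutoff;
\item A bound for the cutoff window under a generalized curvature dimension inequality.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\M$ be a compact connected manifold with a smooth probability measure $\mu$. Let $L$ be a $\mu$-symmetric diffusion operator on $\M$ which is elliptic, or more generally satisfies H\"ormander's condition. We denote by $P_t=e^{tL}$ its semigroup, by $p_t(x,y)$ its heat kernel and by $\lambda$ the spectral gap of $-L$. The distance to equilibrium and the mixing times are
\[
d(t)=\sup_{x\in\M}\frac12\int_\M|p_t(x,y)-1|\,d\mu(y),\qquad \tm(\eps)=\inf\{t>0,\ d(t)\le\eps\}.
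\]
A sequence of such operators has a \textit{cutoff} if $\tm(\eps)/\tm(1-\eps)\to1$ for every $\eps\in(0,1/2)$. It has a \textit{pre-cutoff} if the upper limit of this ratio is bounded independently of $\eps$. It satisfies the \textit{product condition} if
\begin{equation}\label{product}
\lambda\,\tm(\eps)\to+\infty\qquad\text{for every }\eps\in(0,1).
\end{equation}

In 2004, Peres \cite{P} proposed that this necessary condition for cutoff should also be sufficient in the natural classes of reversible processes. For $L^p$ distances with $p>1$, the corresponding statement always holds (Chen and Saloff-Coste \cite{CS}). In total variation it fails for some finite Markov chains, due to Aldous and to Pak (see \cite[Chapter 18]{LP}), so the problem is to determine the classes in which it holds. Pak's chain is a random walk on a group, but it relies on a rare jump to equilibrium, which a diffusion cannot make.

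Among diffusions, Brownian motions on compact Lie groups are the basic examples. For the bi-invariant metrics of the classical simple groups, the total variation cutoff was conjectured by Saloff-Coste (see \cite{SC}) and proved by M\'eliot \cite{M}. The following theorem then gave a general explanation.

\begin{theorem}[Salez, \cite{S2}]\label{salez}
For Brownian motions on compact Riemannian manifolds with non-negative Ricci curvature, the product condition implies cutoff.
\end{theorem}

We refer to \cite{PS} for an approach by optimal transport. Theorem \ref{salez} covers every bi-invariant metric on a compact group, and in particular every flat torus. It does not cover general left-invariant metrics, nor any non-abelian nilmanifold. To our knowledge, Peres' question had not been decided for these two classes. We answer it negatively for both.

\begin{theorem}(See Theorem \ref{profile} and Corollary \ref{noprecutoff})\label{mainA}
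There are left-invariant Riemannian metrics on the groups $\SO(n)$ whose Brownian motions satisfy the product condition and have no pre-cutoff. More precisely, $\lambda\to+\infty$, and $d(t)\to\Pp(\tau>t)$ at every continuity point of the limit, where
\[
\tau=\inf\left\{t\ge0,\ t-\left|\int_0^te^{i\theta_s}ds\right|=\frac12\right\}
\]
and $\theta/\sqrt2$ is a standard real Brownian motion.
\end{theorem}

Two further results show what happens when the bracket structure is of step two:
\begin{enumerate}
\item \textbf{Nilmanifolds} (See Theorem \ref{nil}). The product condition does not imply cutoff on compact nilmanifolds of step two, either for Laplacians or for sub-Laplacians. Thus the result for flat tori fails as soon as one layer of brackets is allowed.
\item \textbf{A subelliptic criterion} (See Theorem \ref{window}). Suppose that $L$ satisfies the generalized curvature dimension inequality $CD(0,\rho,\kappa,\infty)$ of Baudoin and Garofalo \cite{BG}. Then there is a cutoff as soon as
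\[
\frac{\lambda\,\tm(1/4)}{(1+\kappa/\rho)^2}\to+\infty .
\]
Every sub-Laplacian of step two on a nilmanifold satisfies such an inequality, so by the first item the denominator cannot be omitted.
\end{enumerate}

Section \ref{prelim} collects the entropy estimates that we need. Section \ref{group} contains the construction on $\SO(n)$. One Brownian motion $\theta$ rotates a subspace of dimension about $(\log n)^2$. The remaining noise erases the memory of the starting point in this subspace, at a rate that depends on the direction. The rotation acts through a high-dimensional representation of $\mathbf{SL}(2,\R)$, in which the damping matrices at different times almost commute. The total damping is therefore a functional of the whole path of $\theta$, and it does not concentrate. A weak bi-invariant noise then makes the spectral gap large without changing the time at which mixing occurs. This last step is in the spirit of Pak's example, with $\tau$ in place of the time of the jump.

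\

In Section \ref{nilsection}, a large number of central coordinates record the energy $\int|B_s|^2ds$ of a Brownian motion $B$ which drives a flat torus. The idea of making the mixing time depend on a path functional is familiar from lamplighter walks (see \cite{PR}). Here the difficulty is arithmetic. The central lattice must contain the commutators, and this tends to make the center mix before the torus. Lattices of Minkowski--Hlawka density leave just enough room to reverse the order, because $2\pi e<8\pi$.

\

Section \ref{positive} combines the varentropy method of Salez \cite{S1,S2} with the interpolation between horizontal and vertical gradients used in \cite{BG} and \cite{BW}. We do not claim that the exponents there are optimal. In the examples of Section \ref{nilsection} we only bound the ratio of mixing times below by $25/22$, which leaves the following problem open.

\begin{question}
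Does the product condition imply pre-cutoff on nilmanifolds of bounded step?
\end{question}

\section{Entropy and total variation}\label{prelim}

For a smooth positive probability density $f$ on $\M$, the entropy and the varentropy are
\[
H(f)=\int_\M f\log f\,d\mu,\qquad V(f)=\int_\M f\left(\log f-H(f)\right)^2d\mu .
\]
The first lemma is due to Salez \cite{S1,S2}. We include a short proof.

\begin{lemma}\label{entropy}
Let $\eps\in(0,1)$.
\begin{enumerate}
\item If $\|f\mu-\mu\|_\TV\le1-\eps$, then $H(f)\le\left(1+\sqrt{V(f)}\right)/\eps$.
\item If $s\ge 2(1+H(f))/(\eps\lambda)$, then $\|(P_sf)\mu-\mu\|_\TV\le\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi=\min(1,1/f)$ and take expectations under $f\mu$. We have $\E\psi\ge\eps$, $0\le\psi\le1$ and $\psi\log f\le1$. Hence
\[
\eps H(f)\le\E(\psi\log f)-\mathrm{Cov}(\psi,\log f)\le1+\sqrt{V(f)}.
\]
For the second claim, let $R=2(1+H(f))/\eps$ and $g=f\mathbf 1_{f\le e^R}$. Since $\int f\log_+f\,d\mu\le1+H(f)$, we have $\|f-g\|_1\le\eps/2$. Moreover $\|g\|_2^2\le e^R$. Therefore
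\[
\frac12\|P_sf-1\|_1\le\|f-g\|_1+\frac12e^{-\lambda s}\|g\|_2\le\frac\eps2+\frac12e^{-R/2}\le\eps .
\]
\end{proof}

On $\SO(n)$, we identify antisymmetric matrices with left-invariant vector fields, and we put
\[
E_{ab}=e_ae_b^T-e_be_a^T,\qquad\Delta=\sum_{a<b}E_{ab}^2 .
\]
The metric for which the $E_{ab}$, $a<b$, are orthonormal is bi-invariant. Its Ricci curvature is $(n-2)/2$ and its diameter is at most $\pi\sqrt n$. We denote by $W_2$ the associated quadratic Wasserstein distance, by $\mu$ the Haar probability measure, and by $h_s$ the law at time $s$ of the $\Delta$-diffusion started at the identity.

Under $\mathbf{Ric}\ge c>0$, the logarithmic Harnack inequality bounds the entropy at time $s$ of the heat flow started from any probability measure $\nu$ by $\frac{c}{2(e^{2cs}-1)}W_2(\nu,\mu)^2$ (see \cite{BoGL} and \cite[Sections 5.6 and 9.3]{BGL}). With Pinsker's inequality, this gives for $n\ge3$
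\begin{equation}\label{W2}
\|\nu*h_s-\mu\|_\TV^2\le\frac{n\,W_2(\nu,\mu)^2}{e^{(n-2)s}-1}.
\end{equation}

\section{Left-invariant Brownian motions on $\SO(n)$}\label{group}

\subsection{The metrics}

Throughout this section $n$ is large, and
\[
A=\log n,\qquad\omega=\sqrt A,\qquad m=\lceil A^2\rceil,\qquad k=m+1 .
\]
Let $E$ be the space of symmetric tensors in $(\R^2)^{\otimes m}$, with the induced inner product. It has dimension $k$. The group $\mathbf{SL}(2,\R)$ acts on it by $\Pi(u)=u^{\otimes m}$. We have $\Pi(u)^T=\Pi(u^T)$ and, for operator norms, $\|\Pi(u)\|=\|u\|^m$. Put
\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\sigma(\theta)=\begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix},
\]
and
\[
X=\frac12\,d\Pi(J),\qquad\Phi=I-\frac1m\,d\Pi(\sigma(0)).
\]
Then $X$ is antisymmetric, and $\Phi$ is symmetric with eigenvalues $\phi_a=2(a-1)/m\in[0,2]$, $1\le a\le k$. Moreover
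\begin{equation}\label{conj}
e^{\theta X}\Phi e^{-\theta X}=I-\frac1m\,d\Pi(\sigma(\theta)).
\end{equation}

We identify an orthonormal eigenbasis of $\Phi$ with the vectors $e_1,\dots,e_k$ of $\R^n$, and we extend $X$ by zero on $E^\perp$. Let $K=\SO(n-k)$ be the subgroup that fixes $E$ pointwise, and let $\Delta_K=\sum_{k<a<b}E_{ab}^2$. We define
\[
L_0=X^2+\frac{A}{n-k}\sum_{a\le k<b}\phi_aE_{ab}^2,\qquad L=L_0+\Delta_K+\frac{\omega}{n-1}\Delta .
\]
The operator $L$ is an elliptic sum of squares of left-invariant vector fields on a unimodular group. It is therefore the Laplace--Beltrami operator of a left-invariant metric. Comparing Dirichlet forms and using the Lichnerowicz bound for $\Delta$, we get
\begin{equation}\label{gapSO}
\lambda\ge\frac{\omega(n-2)}{2(n-1)}\to+\infty .
\end{equation}

\subsection{The corner process}

For $R\in\SO(n)$, let $M(R)$ be its upper left $k\times k$ block. Under the Haar measure,
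\begin{equation}\label{haar}
\int\|M(R)\|_\HS^2\,d\mu(R)=\frac{k^2}{n}.
\end{equation}
Let $(R_t)$ be the diffusion started at the identity with generator either $L_0$ or $L$. We put $\omega'=0$ in the first case and $\omega'=\omega$ in the second. Writing the generator as $X^2+\sum_ic_i\xi_i^2$, we realize the process as the solution of
\[
dR_t=R_t\circ\Big(X\,d\theta_t+\sum_i\sqrt{2c_i}\,\xi_i\,dW^i_t\Big),
\]
where $\theta/\sqrt2$ and the $W^i$ are independent standard Brownian motions. Let $\Phi_t=e^{\theta_tX}\Phi e^{-\theta_tX}$, and let $U_t$ be the $k\times k$ matrix that solves
\[
U_t'=-AU_t\Phi_t,\qquad U_0=I .
\]

\begin{lemma}\label{corner}
For every $t\ge0$,
\[
\E\left\|M(R_t)e^{-\theta_tX}-e^{-\omega't}U_t\right\|_\HS^2\le\frac{12k^2At}{n}.
\]
\end{lemma}

\begin{proof}
As a matrix, $E_{ab}^2=-e_ae_a^T-e_be_b^T$. So the matrix $\sum_ic_i\xi_i^2$ is diagonal, and its restriction to $E$ is $-(A\Phi+\omega')$. Putting the $W^i$ integrals in It\^o form, we obtain for $M_t=M(R_t)$
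\[
dM_t=M_tX\circ d\theta_t-M_t(A\Phi+\omega')\,dt+dN_t,
\]
where $N$ is a matrix martingale driven by the $W^i$. The rows of $R_t$ are unit vectors, so for $a,c\le k$,
\[
\frac{d\langle N_{ca}\rangle_t}{dt}=\frac{2A\phi_a}{n-k}\sum_{b>k}(R_t)_{cb}^2+\frac{2\omega'}{n-1}\sum_{b\ne a}(R_t)_{cb}^2\le\frac{12A}{n}.
\]
The difference $D_t=M_te^{-\theta_tX}-e^{-\omega't}U_t$ vanishes at $t=0$ and satisfies
\[
dD_t=-D_t(A\Phi_t+\omega')\,dt+dN_t\,e^{-\theta_tX}.
\]
Since $\Phi_t\ge0$, the drift does not increase $\|D_t\|_\HS^2$. Since $e^{-\theta_tX}$ is orthogonal, It\^o's formula gives the result.
\end{proof}

The size of $U_t$ is governed by the functional
\[
\zeta_t=t-\left|\int_0^te^{i\theta_s}ds\right| .
\]

\begin{lemma}\label{norm}
For fixed $t$, we have $\log\|U_t\|=-\zeta_t\log n+O(1)$, uniformly in $n$ and in the path $\theta$.
\end{lemma}

\begin{proof}
By \eqref{conj}, $U_t=e^{-At}\Pi(u_t)$, where $u_t'=\frac Am u_t\sigma(\theta_t)$ and $u_0=I$. Picard iteration gives
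\[
u_t=I+\frac Am\int_0^t\sigma(\theta_s)ds+O\left(\frac{A^2}{m^2}\right).
\]
The matrix $\int_0^t\sigma(\theta_s)ds$ is symmetric, with eigenvalues $\pm\left|\int_0^te^{i\theta_s}ds\right|$. Hence
\[
\log\|U_t\|=-At+m\log\|u_t\|=-A\zeta_t+O\left(\frac{A^2}{m}\right),
\]
and $m\ge A^2$.
\end{proof}

The next lemma shows that a $K$-bi-invariant law with a small corner is close to the Haar measure. For $R\in\SO(n)$, let $\mu_R$ be the law of $gRg'$, where $g$ and $g'$ are independent and uniform in $K$.

\begin{lemma}\label{coset}
We have $W_2(\mu_R,\mu)\le\frac\pi2\left(\|M(R)\|_\HS+k/\sqrt n\right)$.
\end{lemma}

\begin{proof}
Let $\Sigma=\{R,\ M(R)=0\}$. Since $n-k>k$, the group $K$ is transitive on the orthonormal $k$-frames of $E^\perp$. Two matrices with the same first $k$ columns differ by a right factor in $K$. Thus $\Sigma$ is a single double coset, and $\mu_R$ is one fixed measure $\mu_\Sigma$ for all $R\in\Sigma$.

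Now let $R$ be arbitrary, and let $s_1,\dots,s_k$ be the singular values of $M(R)$. There are an orthonormal basis $(v_a)$ of $E$ and orthonormal vectors $w_a\in E^\perp$ such that the vectors $s_av_a+\sqrt{1-s_a^2}\,w_a$ form a basis of $RE$. Rotating each plane $\mathrm{span}(v_a,w_a)$ by the angle $\arcsin s_a$ sends $RE$ into $E^\perp$. Hence
\[
\mathrm{dist}(R,\Sigma)\le\Big(\sum_a\arcsin^2s_a\Big)^{1/2}\le\frac\pi2\|M(R)\|_\HS .
\]
By bi-invariance of the distance, $W_2(\mu_R,\mu_\Sigma)$ obeys the same bound. Finally $\mu=\int\mu_R\,d\mu(R)$, so the convexity of $W_2^2$ and \eqref{haar} give $W_2(\mu,\mu_\Sigma)\le\frac\pi2k/\sqrt n$.
\end{proof}

\subsection{The limit profile}

For $s<t$ we have
\[
\zeta_t-\zeta_s\ge(t-s)-\left|\int_s^te^{i\theta_u}du\right|.
\]
Almost surely $\theta$ is constant on no interval, so the right-hand side is always positive. Over consecutive unit intervals, these lower bounds are independent and identically distributed. Hence $\zeta$ is almost surely continuous, strictly increasing and unbounded. The time $\tau$ at which it reaches $1/2$ is finite, and $\tau\ge1/2$.

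\begin{theorem}\label{profile}
For every $t>0$, the distance to equilibrium of the diffusion generated by $L$ satisfies
\[
\Pp(\tau>t)\le\liminf_{n\to\infty}d(t)\le\limsup_{n\to\infty}d(t)\le\Pp(\tau\ge t).
\]
\end{theorem}

\begin{proof}
By left invariance, it is enough to start at the identity.

\medskip
\textit{Lower bound.} Fix $\eta>0$, and let $\mathcal A=\{R,\ \|M(R)\|>n^{-1/2+\eta}\}$. By \eqref{haar}, $\mu(\mathcal A)\le k^2n^{-2\eta}\to0$. For the $L$-diffusion, Lemmas \ref{corner} and \ref{norm} show that, with probability tending to $1$,
\[
\|M(R_t)\|\ge c\,e^{-\omega t}n^{-\zeta_t}-A^3n^{-1/2},
\]
where $c>0$ depends only on $t$. Here we used $k^2A=O(A^5)$. Since $e^{-\omega t}=n^{-o(1)}$, it follows that
\[
\liminf d(t)\ge\liminf\Pp(R_t\in\mathcal A)\ge\Pp(\zeta_t<1/2-2\eta).
\]
We let $\eta\to0$.

\medskip
\textit{Upper bound.} The field $X$ commutes with $K$, and for each $a\le k$ the operator $\sum_{b>k}E_{ab}^2$ is $\mathrm{Ad}(K)$-invariant. So $L_0$ is $\mathrm{Ad}(K)$-invariant, and the three operators $L_0$, $\Delta_K$ and $\Delta$ commute. The law at time $t$ of the $L$-diffusion is therefore
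\[
\nu_t*h_t^K*h_s,\qquad s=\frac{\omega t}{n-1},
\]
where $\nu_t$ is the law of the $L_0$-diffusion and $h^K_t$ is the heat kernel measure of $K$.

Let $\mu_K$ be the Haar probability measure of $K$. Applying \eqref{W2} on $K$ to the Dirac mass at the identity gives $\|h_t^K-\mu_K\|_\TV\to0$. Since $\nu_t$ is invariant under conjugation by $K$,
\[
\nu_t*\mu_K=\mu_K*\nu_t*\mu_K=\int\mu_R\,d\nu_t(R).
\]
Consequently,
\begin{equation}\label{mixture}
d(t)\le o(1)+\int\|\mu_R*h_s-\mu\|_\TV\,d\nu_t(R).
\end{equation}
If $\|M(R)\|_\HS^2\le A^6/n$, then Lemma \ref{coset} and \eqref{W2} yield
\[
\|\mu_R*h_s-\mu\|_\TV^2\le\frac{CA^6}{e^{t\sqrt A/2}-1}\to0 .
\]
On the event $\{\zeta_t>1/2+\eta\}$, Lemma \ref{norm} gives $\|U_t\|_\HS^2\le Ckn^{-1-2\eta}$. By Lemma \ref{corner} for $L_0$ and Markov's inequality, we deduce
\[
\limsup\nu_t\left(\|M(R)\|_\HS^2>A^6/n\right)\le\Pp(\zeta_t\le1/2+\eta).
\]
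We insert these two estimates into \eqref{mixture} and let $\eta\to0$.
\end{proof}

\begin{corollary}\label{noprecutoff}
The operators $L$ satisfy the product condition and have no pre-cutoff.
\end{corollary}

\begin{proof}
Since $\tau\ge1/2$, we have $d(1/4)\to1$. Together with \eqref{gapSO}, this gives \eqref{product}. Choose $T_0$ with $\Pp(\tau\ge T_0)<1/2$. Then $\tm(1-\eps)\le T_0$ for all $\eps<1/2$ and all large $n$.

Let $T>0$. If $|\theta_s|\le\delta<1$ on $[0,T]$, then $\zeta_T\le T(1-\cos\delta)$. Taking $\delta$ small, we see that $\Pp(\tau>T)>0$. For $\eps<\min(1/2,\Pp(\tau>T))$ and large $n$, we thus have $\tm(\eps)/\tm(1-\eps)\ge T/T_0$. As $T$ is arbitrary, there is no pre-cutoff.
\end{proof}

This completes the proof of Theorem \ref{mainA}.

\section{Nilmanifolds of step two}\label{nilsection}

\subsection{The lattice and the operator}

We use Siegel's mean value theorem \cite{Si}. If $r\ge2$ and $\Lambda$ is a Haar distributed lattice of covolume one in $\R^r$, then for every non-negative integrable $F$,
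\[
\E\sum_{\xi\in\Lambda\setminus\{0\}}F(\xi)=\int_{\R^r}F(x)dx .
\]
The dual lattice $\Lambda^*$ is Haar distributed as well. We also recall that a ball of radius $R$ in $\R^r$ has volume at most $(2\pi eR^2/r)^{r/2}$.

\begin{lemma}\label{lattice}
For large $r$, there are lattices $\Lambda\subset\R^r$ of covolume one such that every non-zero vector $\xi$ of $\Lambda$ or $\Lambda^*$ satisfies $|\xi|^2\ge r/18$, and such that, as $r\to\infty$,
\[
\sum_{\xi\in\Lambda\setminus\{0\}}e^{-8\pi^2|\xi|^2/25}+\sum_{\xi\in\Lambda^*\setminus\{0\}}e^{-8\pi^2|\xi|^2/25}\to0 .
\]
\end{lemma}

\begin{proof}
Apply Siegel's theorem to $\Lambda$ and to $\Lambda^*$, with $F(x)=\mathbf 1_{|x|^2<r/18}+e^{-8\pi^2|x|^2/25}$. The integral of $F$ is at most $(2\pi e/18)^{r/2}+(25/8\pi)^{r/2}$, which tends to $0$.
\end{proof}

We fix such lattices and put
\[
N=\left\lceil\exp\left(8\pi^2\cdot0.21\,r\right)\right\rceil .
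\]
Let $G=\R^r\times(\R^r)^N\times\R^N$ with the product
\[
(b,y,z)(b',y',z')=\left(b+b',\ y+y',\ (z_j+z_j'+\langle b,y_j'\rangle)_{j\le N}\right).
\]
This group is nilpotent of step two. A basis of left-invariant vector fields is
\[
X_i=\partial_{b_i},\qquad Y_{ji}=\partial_{y_{ji}}+b_i\partial_{z_j},\qquad Z_j=\partial_{z_j},
\]
and $[X_i,Y_{ji}]=Z_j$. The set $G_\Z=\Lambda\times(\Lambda^*)^N\times\Z^N$ is a cocompact discrete subgroup, and the Lebesgue measure induces a probability measure $\mu$ on $\M=G_\Z\backslash G$. For $\delta\in\{0,1\}$, we consider
\[
L=\sum_{i=1}^rX_i^2+rX_1^2+100\sum_{j=1}^N\sum_{i=1}^rY_{ji}^2+\delta\sum_{j=1}^NZ_j^2 .
\]
For $\delta=0$ this is a sub-Laplacian. For $\delta=1$ it is the Laplace--Beltrami operator of a left-invariant metric.

\begin{lemma}\label{gapnil}
We have $\lambda\ge2r$.
\end{lemma}

\begin{proof}
The central torus $(\R/\Z)^N$ acts on $\M$ and commutes with $L$, so we can treat its characters $\ell\in\Z^N$ separately. The functions with $\ell=0$ live on the torus $\R^r/\Lambda\times(\R^r/\Lambda^*)^N$. There, the non-zero eigenvalues of $-L$ are at least $4\pi^2r/18\ge2r$.

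Suppose now that $Z_jf=2\pi\sqrt{-1}\,\ell_jf$ with $\ell_j\ne0$. For each $i$, integration by parts gives
\[
2\pi\|f\|_2^2\le|\langle[X_i,Y_{ji}]f,f\rangle|\le2\|X_if\|_2\|Y_{ji}f\|_2\le\|X_if\|_2^2+\|Y_{ji}f\|_2^2 .
\]
Summing over $i$, we obtain $\langle-Lf,f\rangle\ge2\pi r\|f\|_2^2$.
\end{proof}

\subsection{Absence of cutoff}

\begin{theorem}\label{nil}
There is $c>0$ such that, for $\delta\in\{0,1\}$ and $r\to\infty$,
\[
d(1/100)\to1,\qquad\limsup d(1/25)\le1-c,\qquad\liminf d(1/22)\ge c .
\]
In particular the product condition holds, while $\liminf\tm(\eps)/\tm(1-\eps)\ge25/22$ for every $\eps<c$.
\end{theorem}

\begin{proof}
Let $\T=\R^r/\Lambda^*\times\R/\Z$. The natural map $\R^r\times\T^N\to\M$ is a covering which locally preserves the measure. On this cover, the diffusion is $(B_t,(y_j(t),z_j(t))_{j\le N})$, where
\[
B_t=B_0+\sqrt2\,W_t+\sqrt{2r}\,\beta_te_1,\qquad dy_j=\sqrt{200}\,dW^j,\qquad dz_j=\langle B,dy_j\rangle+\sqrt{2\delta}\,dw^j .
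\]
Here $W$ and the $W^j$ are standard Brownian motions in $\R^r$, while $\beta$ and the $w^j$ are standard real Brownian motions. All of them are independent.

Given $(W,\beta)$, the pairs $(y_j(t),z_j(t))$ are independent projections to $\T$ of Gaussian vectors. Their Fourier coefficient at $(\xi,\ell)\in\Lambda\times\Z$ has modulus $e^{-4\pi^2q(\xi,\ell)}$, where
\[
q(\xi,\ell)=100\int_0^t|\xi+\ell B_s|^2ds+\delta\ell^2t .
\]

\medskip
\textit{The time $t=1/100$.} We start at the identity. With probability tending to $1$, the point $B_t$ lies in
\[
\{|b_1|\le r,\ b_2^2+\dots+b_r^2\le r/40\}.
\]
The volume of this set tends to $0$, so $d(1/100)\to1$.

\medskip
\textit{The time $t=1/25$.} The starting point is now arbitrary, and all the estimates are uniform in it. A bar will denote the average over $[0,t]$. With $S=\int_0^t|B_s-\bar B|^2ds$, we have
\[
q(\xi,\ell)\ge4|\xi+\ell\bar B|^2+100\,\ell^2S .
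\]
The $\chi^2$ divergence of the conditional law of one pair from the Haar measure of $\T$ is
\[
\Theta=\sum_{(\xi,\ell)\ne(0,0)}e^{-8\pi^2q(\xi,\ell)}.
\]
Since $(4-\frac1{25})/18=0.22$, Lemma \ref{lattice} bounds the sum of the terms with $\ell=0$ by $\exp(-8\pi^2\cdot0.22\,r)$ for large $r$. By the Poisson summation formula, for every $x\in\R^r$,
\[
\sum_{\xi\in\Lambda}e^{-32\pi^2|\xi+x|^2}\le\sum_{\xi\in\Lambda}e^{-32\pi^2|\xi|^2}\le2 .
\]
Hence, on the event $\{S\ge r\}$,
\[
N\Theta\le N\Big(e^{-8\pi^2\cdot0.22\,r}+2\sum_{\ell\ne0}e^{-800\pi^2\ell^2r}\Big)\to0 .
\]
On this event, the conditional law of the $N$ pairs is within $\frac12\sqrt{(1+\Theta)^N-1}=o(1)$ of the Haar measure of $\T^N$ in total variation.

Let $\mathcal E=\{\int_0^t(\beta_s-\bar\beta)^2ds\ge1\}$. Its probability $c_1$ is positive and does not depend on $r$. Considering only the first coordinate of $B$, we see that $\Pp(S\ge r\mid\mathcal E)\to1$. So, given $\mathcal E$, the law of the process at time $t$ is within $o(1)$ of the product of the law of $B_t$ and the Haar measure of $\T^N$.

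The image of this product in $\M$ has as its density the density of $B_t$ modulo $\Lambda$. Given $\beta$, the $\chi^2$ divergence of the latter from the uniform density is
\[
\sum_{\xi\in\Lambda^*\setminus\{0\}}e^{-8\pi^2|\xi|^2/25},
\]
which tends to $0$. Thus, given $\mathcal E$, the law on $\M$ is within $o(1)$ of $\mu$. It follows that $d(1/25)\le1-c_1+o(1)$.

\medskip
\textit{The time $t=1/22$.} We start at the identity. Given $(W,\beta)$, the $z_j(t)$ are independent, and $\cos2\pi z_j(t)$ has mean $e^{-4\pi^2q(0,1)}$. By the law of large numbers,
\[
\frac{q(0,1)}{r}\to\frac{100}{484}+200\int_0^t\beta_s^2ds\qquad\text{in probability.}
\]
Since $100/484<0.207$, we get
\[
\liminf\Pp\left(q(0,1)\le0.208\,r\right)\ge c_2:=\Pp\Big(200\int_0^t\beta_s^2ds<0.001\Big)>0 .
\]
Put $a=\frac12\exp(-4\pi^2\cdot0.208\,r)$. Then $Na^2\ge\frac14\exp(8\pi^2\cdot0.002\,r)$. Let $\mathcal A$ be the image in $\M$ of the set
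\[
\Big\{|b|\le r,\ \frac1N\sum_{j=1}^N\cos2\pi z_j\ge a\Big\}\subset\R^r\times\T^N .
\]
Hoeffding's inequality gives $\mu(\mathcal A)\le(2r)^re^{-Na^2/2}\to0$.

When $q(0,1)\le0.208\,r$, the conditional mean of $\cos2\pi z_j(t)$ is at least $2a$. By Hoeffding's inequality again, the empirical mean is then at least $a$ with conditional probability at least $1-e^{-Na^2/2}$. Also $\Pp(|B_t|\le r)\to1$. Hence the process lies in $\mathcal A$ with probability at least $c_2-o(1)$, and $d(1/22)\ge c_2-o(1)$.

\medskip
We take $c=\min(c_1,c_2)$. The product condition follows from $d(1/100)\to1$ and Lemma \ref{gapnil}.
\end{proof}

\section{Cutoff under a generalized curvature dimension inequality}\label{positive}

We return to a general operator $L$ as in the introduction, with carr\'e du champ $\Gamma$. Let $\Gamma^Z$ be a smooth, symmetric, non-negative first order bilinear form, and put
\[
\Gamma_2(f)=\frac12L\Gamma(f)-\Gamma(f,Lf),\qquad\Gamma^Z_2(f)=\frac12L\Gamma^Z(f)-\Gamma^Z(f,Lf).
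\]
Following \cite{BG}, we say that $CD(0,\rho,\kappa,\infty)$ holds, with $\rho>0$ and $\kappa\ge0$, if for all smooth $f$ and all $\nu>0$,
\begin{equation}\label{commute}
\Gamma(f,\Gamma^Z(f))=\Gamma^Z(f,\Gamma(f))
\end{equation}
and
\[
\Gamma_2(f)+\nu\Gamma_2^Z(f)\ge-\frac\kappa\nu\Gamma(f)+\rho\Gamma^Z(f).
\]
We assume this from now on, and we set $D=1+\kappa/\rho$. After multiplying $\Gamma^Z$ by $\rho$, we have
\begin{equation}\label{CD}
\Gamma_2(f)+\nu\Gamma_2^Z(f)\ge-\frac D\nu\Gamma(f)+\Gamma^Z(f).
\end{equation}
Fix $x\in\M$ and let $f_t=p_t(x,\cdot)$. We write $H(t)=H(f_t)$, $V(t)=V(f_t)$ and
\[
I(t)=\int_\M f_t\Gamma(\log f_t)d\mu=-H'(t),\qquad I^Z(t)=\int_\M f_t\Gamma^Z(\log f_t)d\mu .
\]

\begin{lemma}\label{varentropy}
For $t>0$, we have $V(t)\le2e^2t\left(I(t)+DtI^Z(t)\right)$.
\end{lemma}

\begin{proof}
Let $F=\log f_t$ and, for $0\le s\le t$,
\[
\psi(s)=P_s\left((\Gamma+Dt\,\Gamma^Z)(P_{t-s}F)\right)(x).
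\]
By \eqref{CD} with $\nu=Dt$, we have $\psi'\ge-\frac2t\psi$. Hence $\psi(s)\le e^2\psi(t)$, and
\[
V(t)=P_t(F^2)(x)-(P_tF)(x)^2=2\int_0^tP_s\left(\Gamma(P_{t-s}F)\right)(x)\,ds\le2e^2t\,\psi(t).
\]
\end{proof}

The vertical term is in turn controlled by the entropy.

\begin{lemma}\label{vertical}
For $t,u>0$, we have $\int_0^us\,I^Z(t+s)\,ds\le5D\,H(t)$.
\end{lemma}

\begin{proof}
The function $v=\log f_t$ solves $\partial_tv=Lv+\Gamma(v)$. Integrating by parts, and using \eqref{commute} for the second identity, we find
\[
I'=-2\int_\M f_t\Gamma_2(v)d\mu,\qquad(I^Z)'=-2\int_\M f_t\Gamma_2^Z(v)d\mu .
\]
Thus \eqref{CD} with $\nu=s/2$ gives
\[
\frac{d}{ds}\left(sI(t+s)+\frac{s^2}{2}I^Z(t+s)\right)\le(1+4D)I(t+s)-sI^Z(t+s).
\]
We integrate over $[0,u]$ and use $\int_0^uI(t+s)ds\le H(t)$.
\end{proof}

\begin{theorem}\label{window}
There is a universal constant $C$ such that, under $CD(0,\rho,\kappa,\infty)$, for every $\eps\in(0,1/2)$,
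\[
\tm(\eps)-\tm(1-\eps)\le\frac{C}{\eps^3}\left[\left(\frac{D^2\,\tm(1-\eps)^2}{\lambda}\right)^{1/3}+\frac{D^2}{\lambda}\right].
\]
In particular, a sequence of such operators has a cutoff if $\lambda\,\tm(1/4)/D^2\to+\infty$.
\end{theorem}

\begin{proof}
Let $T=\tm(1-\eps)>0$, and suppose that $T\le t<t+u\le2T$. By Lemma \ref{vertical}, the average of $I+2DT\,I^Z$ over $[t+u/2,t+u]$ is at most
\[
\frac{2H(t)}{u}+\frac{40D^2T\,H(t)}{u^2}\le\frac{42D^2T\,H(t)}{u^2}.
\]
By Lemma \ref{varentropy}, there is a time in this interval at which
\[
V\le\frac{168e^2D^2T^2H(t)}{u^2}\le\left(\frac{36DT}{u}\right)^2H(t).
\]
At that time the distance to equilibrium is at most $1-\eps$. Since $H$ is non-increasing, the first part of Lemma \ref{entropy} yields
\begin{equation}\label{recursion}
H(t+u)\le\frac1\eps+\frac{36DT}{\eps u}\sqrt{H(t)} .
\end{equation}
The number $Q=\sup_{0<v\le T}v^2H(T+v)$ is finite, because $H(T)$ is. Taking $t=T+v/2$ and $u=v/2$ in \eqref{recursion}, we obtain
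\[
Q\le\frac{T^2}{\eps}+\frac{144DT}{\eps}\sqrt Q ,
\]
so that $\sqrt Q\le145DT/\eps$. This bound does not depend on $x$. The second part of Lemma \ref{entropy} now shows that, for $0<v\le T$,
\[
\tm(\eps)\le T+v+\frac{C\,D^2T^2}{\eps^3\lambda v^2}.
\]
The window estimate follows by choosing $v=\min\left(T,(D^2T^2/\lambda)^{1/3}\right)$.

For $\eps\le1/4$, we have $\tm(1-\eps)\le\tm(1/4)\le\tm(\eps)$. Under the stated hypothesis the window is $o(\tm(1/4))$, which proves the cutoff.
\end{proof}

\begin{remark}
By \cite{BG}, a Sasakian manifold of dimension $2n+1$ with non-negative Tanaka--Webster Ricci curvature satisfies $CD(0,n/2,1,\infty)$. Then $D\le3$, so the product condition implies cutoff for the sub-Laplacians of compact manifolds of this type. Also by \cite{BG}, every sub-Laplacian on a Carnot group of step two satisfies $CD(0,\rho,\kappa,\infty)$ for some $\rho$ and $\kappa$, with $\Gamma^Z$ left-invariant. This applies to the operators of Theorem \ref{nil} with $\delta=0$. Some dependence on $\kappa/\rho$ is therefore necessary in Theorem \ref{window}.
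\end{remark}

\end{document}
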